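\documentclass[leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gt}{\tilde{g}}
\newcommand{\gb}{\bar{g}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rmt}{\widetilde{\Rm}}
\newcommand{\Rmb}{\overline{\Rm}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Cb}{C^{\infty}_b}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\df}{\doteqdot}

\begin{document}

\title[Backwards uniqueness via a damped wave equation]
{Backwards uniqueness of the Ricci flow\\ via a damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
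We give a short proof of Kotschwar's backwards-uniqueness theorem for complete
Ricci flows of bounded curvature. The difference of two solutions satisfies a
strongly damped wave equation, and an integration by parts shows that its wave
energy cannot reach zero in finite time.
\end{abstract}

\maketitle

\section{Introduction}

A smooth family $g(t)$ of Riemannian metrics on a manifold $M$ solves
Hamilton's Ricci flow \cite{H1} if
\begin{equation}\label{eq:rf}
  \partial_t g = -2\Rc(g).
\end{equation}
Because it is invariant under diffeomorphisms, this system is not strictly
parabolic, and its basic theory needs arguments of its own. Short-time
existence and forward uniqueness are due to Hamilton for closed $M$ (see also
DeTurck \cite{D}), and to Shi \cite{S} and Chen-Zhu \cite{CZ}, respectively,
for complete metrics of bounded curvature.

This paper gives a simpler proof of uniqueness in the opposite direction of
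time.

\begin{theorem}[Kotschwar \cite{K1}]\label{thm:rfbu}
Let $g(t)$ and $\gt(t)$ be complete solutions to \eqref{eq:rf} on
$M^n\times[0,T]$ whose curvatures satisfy $|\Rm|_{g}\leq K$ and
$|\Rmt|_{\gt}\leq \tilde{K}$. If $g(T)=\gt(T)$, then $g(t)=\gt(t)$ for every
$t\in[0,T]$.
\end{theorem}

In particular, such a solution gains no symmetries as it evolves.

\begin{theorem}[\cite{K1}]\label{thm:isom}
For a complete solution to \eqref{eq:rf} with bounded curvature on
$M\times[0,T]$, every isometry of a metric $g(t_0)$, $t_0\in[0,T]$, is an
isometry of $g(0)$.
\end{theorem}

There are two classical approaches to backwards uniqueness for parabolic
equations: Carleman estimates, as in Lees-Protter \cite{LP}, and the
logarithmic convexity method of Agmon-Nirenberg \cite{AN}, developed further by
Bardos-Tartar \cite{BT} and Ghidaglia \cite{G}. DeTurck's trick does not bring
Theorem \ref{thm:rfbu} within reach of either, since matching the two gauges at
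time $T$ would require solving a harmonic map heat flow backwards.

Kotschwar \cite{K1}, adapting an idea of Alexakis \cite{A}, instead prolonged
the equation. He derived a coupled PDE-ODE system for the five tensors
\[
  g-\gt,\quad \nabla-\widetilde{\nabla},\quad
  \nabla(\nabla-\widetilde{\nabla}),\quad \Rm-\Rmt,\quad
  \nabla\Rm-\widetilde{\nabla}\Rmt
\]
and proved Carleman estimates for it. The simplest proof we know of, and the
one closest to ours, is his later one \cite{K4}. It keeps this system and
applies logarithmic convexity, treating noncompact $M$ with a distance-like
function of bounded Hessian and a localized energy quotient. A longer route
goes through the time-analyticity of the flow \cite{K3}.

Two observations let us do without the prolonged system. First, the Ricci tensor
solves the heat equation for the Lichnerowicz Laplacian $\Delta_L$, which is to
say that
\[
  \partial_t^2 g=\Delta_L\,\partial_t g .
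\]
Subtracting two copies of this equation shows that $h=g-\gt$ satisfies
\[
  \partial_t^2h=\dv U+\text{lower-order terms},\qquad U=D\partial_t h+B\,Dh,
\]
where $D$ is a fixed connection and $B$ is a coefficient that we never need to
compute. This has the form of the strongly damped wave equation of
viscoelasticity, with $U$ as the total stress. Second, if the numerator of the
energy quotient is built from all of $U$, logarithmic convexity applies
directly to the wave energy $\int(|\partial_th|^2+|Dh|^2+|h|^2)$, whatever $B$
may be. No elliptic estimate is needed, and one argument covers compact and
noncompact $M$.

The use of an exponentially weighted energy quotient for Theorem \ref{thm:rfbu}
comes from \cite{K4}, and the final computation of Section \ref{sec:bu} is the
classical one of \cite{AN}, \cite{BT}, \cite{G}. The device of collecting the
second derivatives of $h$ in a divergence, like the use of a merely Lipschitz
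weight, appears in Kotschwar's proof of \emph{forward} uniqueness \cite{K2}.
What we add is the reduction to one equation for $h$ and the choice of
numerator.

We derive the equation for $h$ in Section \ref{sec:red}, prove backwards
uniqueness for equations of its type in Section \ref{sec:bu}, and deduce
Theorems \ref{thm:rfbu} and \ref{thm:isom} in Section \ref{sec:rf}. We quote
only the standard facts in Lemma \ref{lem:std} and the Bishop-Gromov volume
bound.

\section{Reduction to a damped wave equation}\label{sec:red}

Let $g$ and $\gt$ be as in Theorem \ref{thm:rfbu}, and fix $I=[\delta,T]$ with
$0<\delta<T$. We measure all tensors with the fixed metric
$\gb\df g(T)=\gt(T)$, and write $\langle\cdot,\cdot\rangle$, $|\cdot|$, $D$,
and $\Rmb$ for its inner product, norm, connection, and curvature. A dot
denotes $\partial_t$, which commutes with $D$.

Let $\Cb$ be the class of smooth time-dependent tensor fields $V$ for which
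each $D^{k}\partial_t^lV$, $k,l\geq0$, is bounded on $M\times I$. It is closed
under sums, tensor products, contractions, and differentiation. For a
tensor-valued one-form $U$, we set
\[
  \dv U\df D_i(g^{ij}U_j).
\]

\begin{proposition}\label{prop:wave}
The difference $h\df g-\gt$ belongs to $\Cb$, as do $g$ and $g^{-1}$. There are
a constant $C$ and a family $B\in\Cb$ of endomorphisms of $T^*M\otimes T_2(M)$
such that
\begin{equation}\label{eq:wave}
  \bigl|\ddot h-\dv(D\dot h+B\,Dh)\bigr|
  \leq C\bigl(|h|+|Dh|+|\dot h|+|D\dot h|\bigr)
\end{equation}
on $M\times I$.
\end{proposition}

Before giving the proof, we collect what we need to know about a single
solution. Here $\nabla$, $\Gamma$, and $\Delta$ are the connection, Christoffel
symbols, and Laplacian of $g(t)$, and $\Rm$ is its $(3,1)$ curvature tensor,
with $R_{jk}=R^p_{pjk}$.

\begin{lemma}[Hamilton \cite{H1}, Shi \cite{S}; see also \cite{CK}]
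\label{lem:std}
Every solution to \eqref{eq:rf} satisfies
\begin{align}
  \label{eq:evgam}
  \partial_t\Gamma^k_{ij}
    &=-g^{kl}\left(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij}\right),\\
  \label{eq:evrc}
  \partial_tR_{jk}
    &=\Delta R_{jk}+2g^{pq}R^r_{pjk}R_{qr}-2g^{pq}R_{jp}R_{qk}.
\end{align}
If the solution is complete and has bounded curvature on $M\times[0,T]$, then
$|\nabla^{m}\Rm|_{g(t)}$ is bounded on $M\times I$ for each $m\geq0$.
\end{lemma}

By a \emph{polynomial} in a list of tensors we mean a universal linear
combination of contractions of their tensor products, and $V\ast W$ denotes
such an expression that is bilinear in $V$ and $W$. No metric is hidden in this
notation. The tensor $A\df\nabla-D$ obeys the usual identities
\begin{equation}\label{eq:a}
  A=g^{-1}\ast Dg,\qquad \nabla V=DV+A\ast V,\qquad \Rm=\Rmb+DA+A\ast A.
\end{equation}
Since $D(g^{-1})=g^{-1}\ast g^{-1}\ast Dg$, it follows that
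\begin{equation}\label{eq:poly}
  A,\ DA,\ \text{and }\Rm\ \text{ are polynomials in }\
  \Rmb,\ g^{-1},\ Dg,\ D^2g.
\end{equation}

The next lemma is also standard (cf.\ \cite{H2}).

\begin{lemma}\label{lem:bounds}
The tensors $g$, $g^{-1}$, $\gt$, $\gt^{-1}$, and $\Rmb$ belong to $\Cb$.
\end{lemma}

\begin{proof}
As $\Rc$ is bounded, the metrics $g(t)$ are uniformly equivalent to $\gb$. So
each tensor in the list $g$, $g^{-1}$, $\Rm$, $\nabla\Rm$,
$\nabla^2\Rm,\ldots$ is bounded on $M\times I$. Suppose each has bounded
$D$-derivatives through order $k$. Then so does $\dot A$, by \eqref{eq:evgam},
and hence so does $A(t)=-\int_t^T\dot A(s)\,ds$. If $V$ is in the list, then
$DV=\nabla V+A\ast V$, where $\nabla V$ is zero or again in the list. Thus $V$
has bounded $D$-derivatives through order $k+1$.

By induction, all spatial derivatives of $g$, $g^{-1}$, and $\Rmb=\Rm(T)$ are
bounded. Repeated use of \eqref{eq:rf} and \eqref{eq:poly} expresses every
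mixed derivative of $g$ and $g^{-1}$ as a polynomial in these. The same
argument applies to $\gt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wave}]
The first assertion follows from Lemma \ref{lem:bounds}. For the second, note
that \eqref{eq:a} gives
\[
  \nabla\nabla V=D^2V+A\ast DV+DA\ast V+A\ast A\ast V
\]
for any tensor $V$. Substituting $\Rc=-\dot g/2$ in \eqref{eq:evrc} and using
\eqref{eq:poly}, we obtain
\begin{equation}\label{eq:gtt}
  \ddot g=g^{ij}D_iD_j\dot g
   +P\bigl(\Rmb,\,g^{-1},\,Dg,\,D^2g,\,\dot g,\,D\dot g\bigr)
\end{equation}
for some polynomial $P$. The same equation holds for $\gt$, so that
\[
  \ddot h=g^{ij}D_iD_j\dot h+(g^{ij}-\gt^{ij})D_iD_j\partial_t\gt+P-\tilde P,
\]
where $\tilde P$ is the value of $P$ at the arguments belonging to $\gt$.

Now $g^{ij}-\gt^{ij}=-g^{ia}\gt^{jb}h_{ab}$. Changing one factor at a time in
each monomial, we can therefore write $P-\tilde P$ as a sum of terms linear in
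one of $h$, $Dh$, $D^2h$, $\dot h$, $D\dot h$. By Lemma \ref{lem:bounds}, all
the coefficients lie in $\Cb$. Hence
\begin{equation}\label{eq:htt}
  \ddot h=g^{ij}D_iD_j\dot h+Q^{ij}D_iD_jh
    +O\bigl(|h|+|Dh|+|\dot h|+|D\dot h|\bigr),
\end{equation}
where the endomorphisms $Q^{ij}$ of $T_2(M)$ are the components of a tensor
$Q\in\Cb$. Define $B$ by $(BY)_k\df g_{ki}Q^{ij}Y_j$. Then
\[
  \dv(D\dot h+B\,Dh)=D_i\bigl(g^{ij}D_j\dot h+Q^{ij}D_jh\bigr),
\]
and this differs from the first two terms on the right of \eqref{eq:htt} by
$O(|D\dot h|+|Dh|)$.
\end{proof}

\section{Energy estimates and a general backwards-uniqueness theorem}
\label{sec:bu}

The Ricci flow plays no part in this section. We let $\gb$ be any complete
metric on $M$ with Ricci curvature bounded below, and $g(t)$,
$t\in I=[\delta,T]$, any family of metrics with $g,g^{-1}\in\Cb$. The symbols
$D$, $\Cb$, and $\dv$ are defined from these as before.

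\begin{theorem}\label{thm:bu}
Let $E$ be a tensor bundle over $M$, and let $B\in\Cb$ be a family of
endomorphisms of $T^*M\otimes E$. If a family $h\in\Cb$ of sections of $E$
satisfies \eqref{eq:wave} on $M\times I$ and $h(T)=\dot h(T)=0$, then
$h\equiv0$ on $M\times I$.
\end{theorem}

\begin{remark}
No sign or symmetry is required of $B$. The general theorems of \cite{K1} and
\cite{K4} allow their sections to grow exponentially. We consider only bounded
ones, since Proposition \ref{prop:wave} supplies the bounds.
\end{remark}

\subsection{Integration by parts}

We may assume that $M$ is connected. Fix $x_0\in M$. By the Bishop-Gromov
theorem, the volume of $B_{\gb}(x_0,r)$ grows at most exponentially in $r$. So
we can choose $a>0$ such that the measure
\[
  d\mu\df e^{-\rho}\,d\mu_{\gb},\qquad \rho\df a\,d_{\gb}(x_0,\cdot),
\]
is finite. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and
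norm of $L^2(d\mu)$, which do not depend on $t$. The function $\rho$ is
Lipschitz, with $|D\rho|\leq a$ almost everywhere.

For sections $U$, $Y$ of $T^*M\otimes E$, put
\[
  \langle U,Y\rangle_t\df g^{ij}\langle U_i,Y_j\rangle,\qquad
  D^*U\df-\dv U+g^{ij}D_i\rho\;U_j,
\]
and define $B^*U$ by $\langle B^*U,Y\rangle=\langle U,BY\rangle_t$ for all $Y$.
The inner products $\langle\cdot,\cdot\rangle_t$ are uniformly equivalent to
$\langle\cdot,\cdot\rangle$, and $B^*$ is bounded.

\begin{lemma}\label{lem:ibp}
If $U,V\in\Cb$ are sections of $T^*M\otimes E$ and $E$, respectively, then
\[
  (D^*U,V)=\int_M\langle U,DV\rangle_t\,d\mu .
\]
\end{lemma}

\begin{proof}
The vector field $\xi^i\df g^{ij}\langle U_j,V\rangle$ and its derivative are
bounded. For $\epsilon>0$, the field $(e^{-\rho}-\epsilon)_+\,\xi$ is Lipschitz
and, by completeness, compactly supported, so its $\gb$-divergence has integral
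zero against $d\mu_{\gb}$. These divergences are dominated by a fixed multiple
of $e^{-\rho}$. Letting $\epsilon\to0$ gives
$\int_M(D_i\xi^i-\xi^iD_i\rho)\,d\mu=0$, which is the claim.
\end{proof}

\subsection{The energy quotient}

With $h$ as in Theorem \ref{thm:bu}, define
\[
  U\df D\dot h+B\,Dh,\qquad Z\df\dot h\oplus Dh\oplus h,\qquad
  W\df D^*U\oplus B^*U\oplus0,
\]
and
\[
  \Ec\df\|Z\|^2,\qquad \Fc\df\int_M\langle U,U\rangle_t\,d\mu .
\]
Both integrands lie in $\Cb$ and $\mu$ is finite, so $\Ec$ and $\Fc$ are smooth
on $I$ and may be differentiated under the integral sign. The next lemma says
that, up to controlled errors, $Z$ follows the negative gradient flow of
$\Fc/2$. From here on, $C$ denotes a constant, independent of $x$ and $t$, that
may change from line to line.

\begin{lemma}\label{lem:grad}
On $I$, we have
\begin{align}
  \label{eq:one}   (W,Z)&=\Fc,\\
  \label{eq:two}   \dot\Fc&\leq2(W,\dot Z)+C(\Ec+\Fc),\\
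  \label{eq:three} \|\dot Z+W\|^2&\leq C(\Ec+\Fc).
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem:ibp} and the definition of $B^*$ give
\[
  (W,Z)=\int_M\langle U,D\dot h+B\,Dh\rangle_t\,d\mu,\qquad
  (W,\dot Z)=\int_M\langle U,D\ddot h+B\,D\dot h\rangle_t\,d\mu .
\]
The first identity is \eqref{eq:one}. Since
$\dot U=D\ddot h+B\,D\dot h+\dot B\,Dh$, the second shows that
\[
  \dot\Fc-2(W,\dot Z)=\int_M\Bigl(2\langle U,\dot B\,Dh\rangle_t
     +(\partial_tg^{ij})\langle U_i,U_j\rangle\Bigr)\,d\mu,
\]
which implies \eqref{eq:two}. Finally,
\[
  \dot Z+W=\bigl(\ddot h-\dv U+g^{ij}D_i\rho\;U_j\bigr)
     \oplus\bigl(D\dot h+B^*U\bigr)\oplus\dot h .
\]
By \eqref{eq:wave} and the inequality $|D\dot h|\leq|U|+C|Dh|$, each component
is bounded almost everywhere by $C(|Z|+|U|)$. This proves \eqref{eq:three}.
\end{proof}

\begin{remark}
Had we built $\Fc$ from $D\dot h$ alone, the term $\dv(B\,Dh)$ would have
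remained in $\dot Z+W$, and $\Ec+\Fc$ would not control it. Including $B\,Dh$
in $U$ trades this term for $B^*U$, which involves no derivative of $U$. This
is why no further unknowns are needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bu}]
By hypothesis, $\Ec(T)=0$. Suppose that $\Ec(t_0)>0$ for some $t_0\in I$, and
let $t_1\in(t_0,T]$ be the first zero of $\Ec$ after $t_0$. On $[t_0,t_1)$, set
\[
  \Nc\df\Fc/\Ec,\qquad S\df\dot Z+W,\qquad V\df W-\Nc Z .
\]
Then $\dot Z=S-V-\Nc Z$, and $(V,Z)=0$ by \eqref{eq:one}. Using
$\dot\Ec=2(Z,\dot Z)$ and \eqref{eq:two}, we find
\begin{align*}
  \Ec\dot\Nc=\dot\Fc-\Nc\dot\Ec
    &\leq2(V,\dot Z)+C(\Ec+\Fc)\\
    &=2(V,S)-2\|V\|^2+C(\Ec+\Fc)\\
    &\leq\tfrac12\|S\|^2+C(\Ec+\Fc).
\end{align*}
With \eqref{eq:three}, this gives $\dot\Nc\leq C(1+\Nc)$, so $\Nc$ is bounded
on $[t_0,t_1)$. But \eqref{eq:one} and \eqref{eq:three} also give
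\[
  \dot\Ec=2(S,Z)-2\Fc\geq-\|S\|^2-\Ec-2\Fc\geq-C(1+\Nc)\Ec .
\]
Thus $\log\Ec$ is bounded below on $[t_0,t_1)$, contradicting $\Ec(t_1)=0$. We
conclude that $\Ec\equiv0$, and so $h\equiv0$.
\end{proof}

\section{Backwards uniqueness for the Ricci flow}\label{sec:rf}

\begin{proof}[Proof of Theorem \ref{thm:rfbu}]
The metric $\gb=g(T)=\gt(T)$ is complete and has bounded curvature. The
difference $h=g-\gt$ vanishes at time $T$, and so does
$\dot h=-2(\Rc(g)-\Rc(\gt))$. By Proposition \ref{prop:wave} and Theorem
\ref{thm:bu}, $h\equiv0$ on $M\times[\delta,T]$ for every $\delta\in(0,T)$. By
continuity, $h(0)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
We argue as in \cite{K1}. If $\phi\in\Isom(g(t_0))$, then $g(t)$ and
$\phi^*g(t)$ are complete solutions of bounded curvature that coincide at
$t=t_0$. By Theorem \ref{thm:rfbu}, they coincide at $t=0$.
\end{proof}

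\begin{thebibliography}{AN}

\bibitem[AN]{AN} S. Agmon and L. Nirenberg,
\emph{Lower bounds and uniqueness theorems for solutions of differential
equations in a Hilbert space},
Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[A]{A} S. Alexakis,
\emph{Unique continuation for the vacuum Einstein equations},
arXiv:0902.1131.

\bibitem[BT]{BT} C. Bardos and L. Tartar,
\emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques
questions voisines},
Arch. Rational Mech. Anal. \textbf{50} (1973), 10--25.

\bibitem[CZ]{CZ} B.-L. Chen and X.-P. Zhu,
\emph{Uniqueness of the Ricci flow on complete noncompact manifolds},
J. Differential Geom. \textbf{74} (2006), 119--154.

\bibitem[CK]{CK} B. Chow and D. Knopf,
\emph{The Ricci flow: an introduction},
Math. Surveys Monogr. \textbf{110}, Amer. Math. Soc., 2004.

\bibitem[D]{D} D. DeTurck,
\emph{Deforming metrics in the direction of their Ricci tensors},
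J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem[G]{G} J.-M. Ghidaglia,
\emph{Some backward uniqueness results},
Nonlinear Anal. \textbf{10} (1986), 777--790.

\bibitem[H1]{H1} R. Hamilton,
\emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[H2]{H2} R. Hamilton,
\emph{A compactness property for solutions of the Ricci flow},
Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem[K1]{K1} B. Kotschwar,
\emph{Backwards uniqueness for the Ricci flow},
Int. Math. Res. Not. (2010), 4064--4097; arXiv:0906.4920.

\bibitem[K2]{K2} B. Kotschwar,
\emph{An energy approach to the problem of uniqueness for the Ricci flow},
Comm. Anal. Geom. \textbf{22} (2014), 149--176; arXiv:1206.3225.

\bibitem[K3]{K3} B. Kotschwar,
\emph{Time-analyticity of solutions to the Ricci flow},
Amer. J. Math. \textbf{137} (2015), 535--576; arXiv:1210.3083.

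\bibitem[K4]{K4} B. Kotschwar,
\emph{A short proof of backward uniqueness for some geometric evolution
equations},
Internat. J. Math. \textbf{27} (2016), 1650102; arXiv:1501.00946.

\bibitem[LP]{LP} M. Lees and M. H. Protter,
\emph{Unique continuation for parabolic differential equations and
inequalities},
Duke Math. J. \textbf{28} (1961), 369--382.

\bibitem[S]{S} W.-X. Shi,
\emph{Deforming the metric on complete Riemannian manifolds},
J. Differential Geom. \textbf{30} (1989), 223--301.

\end{thebibliography}

\end{document}
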